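\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\Theta}
\newcommand{\dg}{\partial_{\infty}\Gamma}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\calF}{\mathcal F}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Up}{U^{>0}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
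\newtheorem{remark}[thm]{Remark}

\title[Limits of positive representations in $\PO(p,q)$]{Limits of positive surface group representations in $\PO(p,q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beyrer and Pozzetti that $\T$-positive Anosov representations of a closed surface group in $\PO(p,q)$ form connected components of the representation variety. It rests on one elementary inequality in the positive semigroup. The same inequality shows that these representations are positively ratioed, that they satisfy root versus weight collar lemmas, and that their eigenvalue gaps grow linearly at a rate controlled by finitely many elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\G$ be the fundamental group of a closed oriented surface $S$ of genus at least two. A higher rank Teichm\"uller space is a connected component of a character variety of $\G$, in a Lie group of higher rank, all of whose points are discrete and faithful. The first examples were the Hitchin components \cite{Lab,FG} and the maximal components \cite{BIW}. Guichard and Wienhard \cite{GW18,GW25} traced both to a common structure, $\T$-positivity, and predicted further examples for the groups $\PO(p,q)$.

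Beyrer and Pozzetti \cite{BP} confirmed this prediction. Their main result is Theorem~\ref{thmC} below, which they reach through Theorems~\ref{thmA} and~\ref{thmB}. We give new proofs of all three statements. Throughout, $1<p\leq q$ and $1\leq k\leq p-1$; the definitions are recalled in Sections~\ref{s.prelim} and~\ref{s.structure}.

\subsection*{Positivity of the cross ratios}
The boundary map of an Anosov representation pulls the cross ratio of isotropic $k$-planes back to a function $\cro_k$ of four points of the circle $\dg$.

\begin{thmA}\label{thmA}
If $\rho:\G\to\PO(p,q)$ is $\T$-positive Anosov, then $\cro_k>1$ on all cyclically ordered quadruples in $\dg$. Thus $\rho$ is $k$-positively ratioed in the sense of \cite{MZ}.
\end{thmA}

We prove more. Removing a point $z$ from $\dg$ leaves a line, on which the boundary map is given by a path of unipotent matrices. Reading off a superdiagonal entry of this path gives an increasing function $t$, which we call a \emph{root coordinate}. For $b$ strictly between $a$ and $c$ we show that
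\begin{equation}\label{e.main}
1<\frac{t(c)-t(a)}{t(b)-t(a)}\leq \cro_k(a,b,c,z).
\end{equation}
The proof comes down to comparing the zeros of two affine functions of one variable (Lemma~\ref{l.key}). Everything else in the paper is deduced from \eqref{e.main}.

\subsection*{Collar lemmas}
For $A\in\PO(p,q)$ list the eigenvalues $\lambda_1,\ldots,\lambda_{p+q}$ of a lift to $\OO(p,q)$ by non-increasing modulus, and set
\[
\alpha_k(A)=\log|\lambda_k/\lambda_{k+1}|,\qquad \omega_k(A)=\log|\lambda_1\cdots\lambda_k|^2 .
\]
Two elements of $\G$ are \emph{linked} if their axes in the universal cover of $S$ cross.

\begin{thmA}\label{thmB}
If $\rho:\G\to\PO(p,q)$ is $\T$-positive Anosov and $g,h\in\G$ are linked, then
\[
\bigl(1-e^{-\alpha_k(\rho(h))}\bigr)^{-1}<e^{\omega_k(\rho(g))}.
\]
\end{thmA}

The point is that $h$ acts on a suitable root coordinate as multiplication by $e^{-\alpha_k(\rho(h))}$. So the middle term of \eqref{e.main} sees the root, while the right hand term sees the weight.

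\subsection*{Closedness and connected components}

\begin{thmA}\label{thmC}
Every limit in $\Hom(\G,\PO(p,q))$ of $\T$-positive Anosov representations is $\T$-positive Anosov.
\end{thmA}

\begin{cor}\label{c.components}
The $\T$-positive Anosov representations form a union of connected components of $\Hom(\G,\PO(p,q))$, and likewise of the character variety $\Hom^{\rm red}(\G,\PO(p,q))/\PO(p,q)$ of reductive representations.
\end{cor}

Our proof of Theorem~\ref{thmC} does not pass through Theorem~\ref{thmB}. We apply \eqref{e.main} with $b$ the midpoint of $a$ and $c$. Since $S$ is compact, the cross ratio is then bounded by the weights of finitely many elements, and \eqref{e.main} says that $t$ is quasisymmetric. Along a convergent sequence of representations this makes the boundary maps equicontinuous. It also gives the following estimate, which plainly survives in the limit.

\begin{thmA}\label{thmD}
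Let $\ell$ be the length function of a hyperbolic metric on $S$. There is a finite set $F\subset\G\setminus\{1\}$, depending only on the metric, with the following property. If $\rho:\G\to\PO(p,q)$ is $\T$-positive Anosov and $e^{\omega_k(\rho(g))}\leq M$ for all $g\in F$, then
\[
\alpha_k(\rho(h))\geq \log_2\Bigl(\frac{M}{M-1}\Bigr)\,\ell(h)\qquad\text{for all }h\in\G.
\]
\end{thmA}

\subsection*{Relation with earlier work}
The earlier proofs of Theorem~\ref{thmC} have two separate halves: a collar lemma shows that the limit is proximal, and a theory of proximal limits produces the boundary map. In \cite{BP} the first half uses the Lipschitz regularity of limit curves \cite{PSW}, derivatives of cross ratios along tangent cones, and hybrid flags. The second half uses semisimplification and the companion paper \cite{BP24}. For arbitrary groups with a positive structure, the first half is due to Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW}, who use symplectic geometry and photon projections, and the second to Guichard--Labourie--Wienhard \cite{GLW}. Flamm--Tholozan--Wang--Zhang \cite{FTWZ} adapt this strategy to real closed fields. These three papers are more general than the present one, which concerns only $\PO(p,q)$ and closed surfaces.

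We use no result from any of these works. The only input on positivity is Guichard--Wienhard's basic description of the positive semigroup (Theorem~\ref{t.GW}), on which the earlier proofs also rely. Given that, the proof of Theorem~\ref{thmC} needs linear algebra, elementary facts on Fuchsian groups and the Arzel\`a--Ascoli theorem.

Several ideas are borrowed. The lines along which we move in Lemma~\ref{l.key} are the photons of \cite{BGLPW}, where the cross ratios of the flag manifold are related to the projective cross ratio of a photon; see also \cite{Gal}. The monotonicity of the superdiagonal entries is used in \cite{PSW,BP}. The last step in the proof of Theorem~\ref{thmB} follows \cite{LZ,BP}, and the idea of using positive cross ratios to keep a limit transverse comes from \cite{BP24}. That quasisymmetry yields compactness goes back to Beurling--Ahlfors \cite{BA}. Quasisymmetric positive curves were studied by Labourie--Toulisse \cite{LT} in the Einstein universe and by Riestenberg--Smillie \cite{RS} for $\PGL_d(\R)$. What we add is the inequality \eqref{e.main} with its short proof, and the direct route from it to closedness.

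\section{Preliminaries}\label{s.prelim}

The following conventions are in force throughout.

\medskip
\noindent\emph{The surface group}
\begin{itemize}
\item We fix a hyperbolic metric on $S$. Then $\G$ is a cocompact lattice in $\PSL_2(\R)$ and $\dg=\partial\mathbb H^2$. The translation length $\ell(g)$ is comparable to the stable word length of $g$.
\item The attracting and repelling points of $g\neq1$ are $g_+$ and $g_-$, and $\Fix\subset\dg$ is the set of all such points. The pairs $(g_-,g_+)$ are dense in $\dg\times\dg$. Two sets $\{g_\pm\}$ and $\{h_\pm\}$ are equal or disjoint.
\item A tuple of distinct points is \emph{cyclically ordered} if it is positively or negatively oriented.
\item An \emph{affine coordinate} is an orientation preserving M\"obius identification $\dg=\R\cup\{\infty\}$. If $h_+=0$ and $h_-=\infty$, then $hx=e^{-\ell(h)}x$.
\end{itemize}

\noindent\emph{Flags}
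\begin{itemize}
\item $Q$ is the bilinear form of $\R^{p,q}$, and $G=\PO(p,q)$. We write $\calF$ for the manifold of flags $a=(a^1\subset\cdots\subset a^{p-1})$ of isotropic subspaces with $\dim a^k=k$.
\item Given bases $(v_i)$ of $a^k$ and $(v'_j)$ of $b^k$, put $\pair ab_k=\det(Q(v_i,v_j'))$. This is symmetric in $a$ and $b$. The flags are \emph{transverse}, written $a\pitchfork b$, if $\pair ab_k\neq0$ for all $k$.
\end{itemize}

\subsection{Anosov representations}
An element $A\in G$ has an attracting fixed point in $\calF$ exactly when $\alpha_k(A)>0$ for all $k$. The $k$-th subspace of this flag is then spanned by eigenvectors for $\lambda_1,\ldots,\lambda_k$. The flag depends continuously on $A$ and is transverse to the attracting flag of $A^{-1}$. As in \cite{BP}, we take the characterization in \cite[Theorem 1.7]{GGKW} as the definition.

\begin{defn}\label{d.Anosov}
A representation $\rho:\G\to G$ is \emph{$\T$-Anosov} if there is a continuous equivariant map $\xi:\dg\to\calF$ such that
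\begin{enumerate}
\item $\xi$ is \emph{transverse}: $\xi(x)\pitchfork\xi(y)$ whenever $x\neq y$;
\item $\xi(g_+)$ is the attracting flag of $\rho(g)$ for every $g\neq 1$;
\item for every $k$, $\alpha_k(\rho(g))\to\infty$ as $\ell(g)\to\infty$.
\end{enumerate}
\end{defn}

\subsection{Cross ratios}
For pairwise transverse flags, the $G$-invariant quantity
\[
\cro_k(a,b,c,d)=\frac{\pair ac_k\,\pair db_k}{\pair ab_k\,\pair dc_k}
\]
does not depend on the bases. The formula shows that
\begin{equation}\label{e.cocycle}
\begin{gathered}
\cro_k(a,b,c,d)=\cro_k(b,a,d,c)=\cro_k(d,c,b,a),\\
\cro_k(a,b,c,d)\,\cro_k(a,c,c',d)=\cro_k(a,b,c',d).
\end{gathered}
\end{equation}
For a $\T$-Anosov representation we evaluate $\cro_k$ on points of $\dg$ by means of $\xi$. A lift of $\rho(g)$ acts on $\xi(g_\pm)^k$ with determinant $(\lambda_1\cdots\lambda_k)^{\pm1}$. Hence
\begin{equation}\label{e.period}
\cro_k(g_-,x,gx,g_+)=e^{\omega_k(\rho(g))}\qquad (x\neq g_\pm).
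\end{equation}

\section{The positive semigroup of $\PO(p,q)$}\label{s.structure}

In this section we recall the $\T$-positive structure and prove the inequality on which the paper rests.

\subsection{Positive elements}
Choose vectors $e_i,f_i$, for $1\leq i\leq p-1$, with $Q(e_i,e_j)=Q(f_i,f_j)=0$ and $Q(e_i,f_j)=\delta_{ij}$. Their orthogonal complement $W$ has signature $(1,q-p+1)$, and
\[
\R^{p,q}=\R e_1\oplus\cdots\oplus\R e_{p-1}\oplus W\oplus\R f_{p-1}\oplus\cdots\oplus\R f_1 .
\]
Let $\sZ^k$ be the span of $e_1,\ldots,e_k$, and $\sX^k$ the span of $f_1,\ldots,f_k$. The group $G$ is transitive on transverse pairs of flags. The stabilizer $L$ of $(\sX,\sZ)$ is the block diagonal subgroup, and it has finitely many components. Let $U$ be the group of block upper triangular elements of $\OO(p,q)$ with identity diagonal blocks. It embeds in $G$ and fixes $\sZ$, and $u\mapsto u\sX$ is a diffeomorphism from $U$ onto the set of flags transverse to $\sZ$.

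We use two families of functions on $U$. The first consists of the minors
\[
\Delta_k(u)=\det\bigl(Q(f_i,uf_j)\bigr)_{i,j\leq k}=\Delta_k(u^{-1}).
\]
In the obvious bases $\pair{u\sX}{v\sX}_k=\Delta_k(u^{-1}v)$ and $\pair{\sZ}{u\sX}_k=1$. So $u\sX\pitchfork v\sX$ if and only if $u^{-1}v$ lies in
\[
U^\times=\{u\in U\mid \Delta_k(u)\neq0\text{ for all }k\},
\]
and
\begin{equation}\label{e.crminor}
\cro_k(u\sX,v\sX,v'\sX,\sZ)=\frac{\Delta_k(u^{-1}v')}{\Delta_k(u^{-1}v)} .
\end{equation}

For the second family, let $V_k$ be the summand immediately before $\R f_k$. Thus $V_k=\R f_{k+1}$ for $k\leq p-2$, and $V_{p-1}=W$. Let $\pi_k(u)$ be the $V_k$-component of $uf_k$. This is a superdiagonal block of $u$, so
\[
\pi_k(uv)=\pi_k(u)+\pi_k(v).
\]

For $w\in V_k$ define
\[
N_k(w)=Q(e_k,\cdot)\,w-Q(w,\cdot)\,e_k,\qquad E_k(w)=\exp N_k(w)\in U .
\]
One checks directly that $E_k(w+w')=E_k(w)E_k(w')$, and that
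\begin{equation}\label{e.action}
E_k(w)f_k=f_k+w-\tfrac12Q(w,w)e_k,\qquad E_k(w)f_i=f_i\quad(i\neq k).
\end{equation}
In particular $\pi_k(E_k(w))=w$, and $\pi_i(E_k(w))=0$ for $i\neq k$.

Let $C_k=\R_{>0}f_{k+1}$ for $k\leq p-2$. Let $C_{p-1}$ be one of the two open convex cones that make up $\{w\in W\mid Q(w,w)>0\}$. Form a word $j_1\ldots j_N$ by listing the odd and then the even elements of $\{1,\ldots,p-1\}$, and writing this list $p-1$ times. The set of \emph{positive elements} is
\[
\Up=\{E_{j_1}(w_1)\cdots E_{j_N}(w_N)\mid w_i\in C_{j_i}\}.
\]
Up to the names and signs of the basis vectors, this is the definition in \cite[Section 3.1]{BP}. Since every index occurs in the word, $\pi_k(\Up)\subset C_k$.

\begin{thm}[{Guichard--Wienhard \cite[Theorems 1.3 and 1.4]{GW25}}]\label{t.GW}
The set $\Up$ is a connected component of $U^\times$. It is stable under left and right multiplication by $E_k(w)$ for all $k$ and all $w\in\overline{C}_k$. In particular it is a semigroup.
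\end{thm}

When $p=q$ the cone $C_{p-1}$ is a quadrant and $\Up$ is Lusztig's semigroup; this is the split case of the cited theorems. Since $L$ normalizes $U^\times$, its identity component $L^\circ$ normalizes $\Up$.

\subsection{The main inequality}

\begin{lem}\label{l.key}
Let $\psi$ be a linear form on $V_k$ that is positive on $C_k$, and put $\varphi=\psi\circ\pi_k$. If $u,v\in\Up$ and $u'$ is either $uv$ or $vu$, then
\[
1<\frac{\varphi(u')}{\varphi(u)}\leq\frac{\Delta_k(u')}{\Delta_k(u)} .
\]
\end{lem}

\begin{proof}
The first inequality holds because $\varphi$ is additive and positive on $\Up$.

Every vector in $C_j$ is a sum of at most two isotropic vectors in $\overline C_j$. So $v$ is a product of elements $E_j(w)$ with $w\in\overline C_j$ isotropic. Multiplying by these factors one at a time keeps us in $\Up$, and both ratios telescope. It is therefore enough to prove the second inequality for $u'=u_1$, where
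\[
u_s=uE_j(sw)\qquad\text{or}\qquad u_s=E_j(sw)u\qquad(s\in\R).
\]

By \eqref{e.action}, passing from $\Delta_i(u)$ to $\Delta_i(u_s)$ replaces $f_j$ by $f_j+sw$ in the columns of the determinant in the first case, and by $f_j-sw$ in its rows in the second. For $i<j$ this changes nothing. For $i>j$ it is an elementary column or row operation, because then $w\in\R f_{j+1}$. For $i=j$ the result is affine in $s$. Hence, for some $\mu\in\R$,
\[
\Delta_j(u_s)=(1+\mu s)\Delta_j(u),\qquad \Delta_i(u_s)=\Delta_i(u)\quad(i\neq j).
\]
If $j\neq k$, both ratios in the statement equal $1$.

Let $j=k$, and write $\varphi(u_s)=(1+\nu s)\varphi(u)$. We must show that $\nu\leq\mu$. We have $\mu\geq0$, because $u_s\in\Up\subset U^\times$ for all $s\geq0$. On the interval $I=\{s\mid 1+\mu s>0\}$ the path $u_s$ stays in $U^\times$, and thus in the component $\Up$. Consequently $1+\nu s>0$ on $I$. If $\nu>\mu$, then $s=-1/\nu$ would belong to $I$, a contradiction.
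\end{proof}

\subsection{Positive tuples and positive representations}

\begin{defn}\label{d.positive}
A tuple $(a_1,\ldots,a_m)\in\calF^m$, $m\geq3$, is \emph{positive} if there are $A\in G$ and $P_2,\ldots,P_{m-1}\in\Up$ with
\[
A\cdot(a_1,\ldots,a_m)=(\sX,\,P_2\sX,\,\ldots,\,P_2\cdots P_{m-1}\sX,\,\sZ).
\]
A representation is \emph{$\T$-positive Anosov} if it is $\T$-Anosov and its boundary map sends positively oriented tuples to positive tuples.
\end{defn}

Positive tuples are pairwise transverse by Theorem~\ref{t.GW}. The element $A$ may always be replaced by $lA$ with $l\in L^\circ$.

\begin{lem}\label{l.clopen}\leavevmode
\begin{enumerate}
\item If $A_n\in G$ and $A_n^{-1}(\sX,\sZ)$ converges to a transverse pair, then there are $l_n\in L^\circ$ such that the sequence $l_nA_n$ is relatively compact.
\item The positive $m$-tuples are open and closed among the pairwise transverse $m$-tuples.
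\end{enumerate}
\end{lem}

\begin{proof}
The space of transverse pairs is $G/L$, and the finite covering $G/L^\circ\to G/L$ is proper. This gives (1).

Openness in (2) holds because $G\to G/L$ has local sections and $\Up$ is open. Suppose that positive tuples converge to a pairwise transverse tuple. By (1), after passing to a subsequence, the elements $A$ of Definition~\ref{d.positive} can be chosen to converge. Then the $P_i$ converge in $U$, and by transversality their limits lie in $U^\times$. The component $\Up$ is closed in $U^\times$, so the limit tuple is positive.
\end{proof}

\begin{lem}\label{l.chart}
Fix an affine coordinate. Let $\xi:\dg\to\calF$ be continuous and transverse, with $(\xi(0),\xi(1),\xi(\infty))$ positive. Then there are $A\in G$ and a continuous map $u:\R\to U$ with $u(0)=\Id$ such that
\[
A\xi(\infty)=\sZ,\qquad A\xi(x)=u(x)\sX,\qquad u(x)^{-1}u(y)\in\Up\quad\text{for all }x<y .
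\]
\end{lem}

\begin{proof}
Take the element $A$ that Definition~\ref{d.positive} provides for the triple, and define $u$ by the second formula. The continuous map $(x,y)\mapsto u(x)^{-1}u(y)$ sends the connected set $\{x<y\}$ into $U^\times$, and it sends $(0,1)$ into the component $\Up$.
\end{proof}

We call $(A,u)$ a \emph{chart} for $\xi$. If $l\in L^\circ$, then $(lA,lul^{-1})$ is also a chart.

\section{Root coordinates and positivity of the cross ratios}\label{s.ratio}

In this section and the next, $\rho$ is $\T$-positive Anosov with boundary map $\xi$. We first translate Lemma~\ref{l.key} into a statement about $\xi$.

\begin{defn}
Fix an affine coordinate and a chart $(A,u)$. A \emph{$k$-th root coordinate} is a function $t=\psi\circ\pi_k\circ u:\R\to\R$, where $\psi$ is a linear form on $V_k$ that is positive on $C_k$.
\end{defn}

We have $t(0)=0$ and $t(y)-t(x)=\psi\pi_k(u(x)^{-1}u(y))$, so $t$ is strictly increasing.

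\begin{prop}\label{p.main}
Let $t$ be a $k$-th root coordinate, and let $a,b,c\in\R$ with $b$ strictly between $a$ and $c$. Then
\[
1<\frac{t(c)-t(a)}{t(b)-t(a)}\leq\cro_k(a,b,c,\infty).
\]
\end{prop}

\begin{proof}
Write $u_{xy}=u(x)^{-1}u(y)$. By \eqref{e.crminor} the cross ratio equals
\[
\Delta_k(u_{ac})/\Delta_k(u_{ab})=\Delta_k(u_{ca})/\Delta_k(u_{ba}).
\]
Apply Lemma~\ref{l.key} to $u_{ac}=u_{ab}u_{bc}$ if $a<b<c$, and to $u_{ca}=u_{cb}u_{ba}$ if $c<b<a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Given a cyclically ordered quadruple $(a,b,c,d)$, choose an affine coordinate with $d=\infty$ and apply Proposition~\ref{p.main}.
\end{proof}

A cyclically ordered quadruple $(a,b,c,d)$ determines two disjoint arcs $[b,c]$ and $[d,a]$. By Theorem~\ref{thmA} and \eqref{e.cocycle}, the cross ratio is \emph{monotone}: it increases strictly when either arc is enlarged, as long as they stay disjoint. This gives upper bounds in terms of weights.

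\begin{lem}\label{l.upper}
For every compact set $K$ of cyclically ordered quadruples there is a finite set $F_K\subset\G\setminus\{1\}$, independent of $\rho$ and $k$, such that
\[
\cro_k\leq\max_{g\in F_K}e^{\omega_k(\rho(g))}\qquad\text{on }\G\cdot K .
\]
\end{lem}

\begin{proof}
Given $(a,b,c,d)\in K$, choose $g$ such that $(a,g_-,b,c,g_+,d)$ is cyclically ordered. After replacing $g$ by a positive power, $(a,g_-,b,c,gb,g_+,d)$ is cyclically ordered too. Monotonicity and \eqref{e.period} give
\[
\cro_k(a,b,c,d)<\cro_k(g_-,b,gb,g_+)=e^{\omega_k(\rho(g))}.
\]
The same $g$ works for all nearby quadruples. We conclude by compactness of $K$ and $\G$-invariance of $\cro_k$.
\end{proof}

\section{Collar lemmas and linear growth of the roots}\label{s.collar}

We now bound the roots from below. The first step is to read them off a root coordinate.

\begin{lem}\label{l.homothety}
Let $h\in\G\setminus\{1\}$, and take an affine coordinate with $h_+=0$ and $h_-=\infty$. There is a $k$-th root coordinate $t$ such that
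\[
t(hx)=e^{-\alpha_k(\rho(h))}\,t(x)\qquad\text{for all }x\in\R .
\]
\end{lem}

\begin{proof}
Let $(A,u)$ be a chart, and let $B\in\OO(p,q)$ be a lift of $A\rho(h)A^{-1}$. It fixes $\sX$ and $\sZ$, so it is block diagonal, and equivariance gives $u(hx)=Bu(x)B^{-1}$. Since $\sX$ is its attracting flag, $Bf_i=\lambda_if_i$ and $Be_i=\lambda_i^{-1}e_i$ for $i\leq p-1$. The eigenvalues of $B|_W$ are therefore $\lambda_p,\ldots,\lambda_{q+1}$. It follows that
\[
\pi_k(u(hx))=T\,\pi_k(u(x)),\qquad\text{where }T=\lambda_k^{-1}B|_{V_k},
\]
and that $T$ has spectral radius $r=|\lambda_{k+1}/\lambda_k|$.

The map $T$ is a scalar or a multiple of an isometry of $W$, so $TC_k=\pm C_k$. The sign is $+$, because $\pi_k(u(x))$ and $\pi_k(u(hx))$ both lie in $C_k$ when $x>0$.

Recall the Perron--Frobenius theorem for cones \cite{Bir}: if a linear map preserves a closed convex cone that has non-empty interior and contains no line, then it has an eigenvector in that cone whose eigenvalue is the spectral radius. Applied to the transpose of $T$ and the dual cone of $C_k$, it gives a form $\psi\neq0$ that is non-negative on $C_k$ and satisfies $\psi\circ T=r\psi$. As $C_k$ is open, $\psi$ is positive on it. Take $t=\psi\circ\pi_k\circ u$.
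\end{proof}

\subsection{Linked pairs}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a linked pair, the tuple
\[
(g_+,\,gh_+,\,hg_+,\,h_+,\,g_-,\,h_-)
\]
is cyclically ordered. This is a fact about Fuchsian groups; it is \cite[Lemma 2.2]{LZ} applied to $g$, $h$ and $ghg^{-1}$. Take $t$ as in Lemma~\ref{l.homothety}, so that $t(h_+)=0$. Proposition~\ref{p.main} and monotonicity give
\begin{align*}
\frac1{1-e^{-\alpha_k(\rho(h))}}=\frac{t(h_+)-t(g_+)}{t(hg_+)-t(g_+)}
&\leq\cro_k(g_+,hg_+,h_+,h_-)\\
&<\cro_k(g_+,gh_+,h_+,g_-).
\end{align*}
The last term equals $e^{\omega_k(\rho(g))}$ by \eqref{e.cocycle} and \eqref{e.period}.
\end{proof}

\subsection{Quasisymmetry}
Call a quadruple \emph{harmonic} if it lies in the $\PGL_2(\R)$-orbit of $(0,1,2,\infty)$. Since $\G$ is cocompact, the set of harmonic quadruples is $\G\cdot K$ for some compact set $K$. From now on $F$ is the corresponding set $F_K$ of Lemma~\ref{l.upper}.

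\begin{prop}\label{p.holder}
Suppose that $e^{\omega_k(\rho(g))}\leq M$ for all $g\in F$, and define $\delta>0$ by $2^{-\delta}=1-1/M$. Then every $k$-th root coordinate satisfies
\[
t(x+s)-t(x)\leq(2s)^\delta\,\bigl(t(x+1)-t(x)\bigr)\qquad(x\in\R,\ 0<s\leq1).
\]
\end{prop}

\begin{proof}
For every $s>0$ the quadruple $(x+2s,x+s,x,\infty)$ is harmonic, so its cross ratio is at most $M$. Proposition~\ref{p.main} gives
\[
t(x+2s)-t(x)\leq M\bigl(t(x+2s)-t(x+s)\bigr),
\]
which rearranges to
\[
t(x+s)-t(x)\leq2^{-\delta}\bigl(t(x+2s)-t(x)\bigr).
\]
By iteration, $t(x+2^{-m})-t(x)\leq2^{-m\delta}(t(x+1)-t(x))$ for all integers $m\geq0$. Given $0<s\leq1$, choose $m$ with $s\leq2^{-m}<2s$ and use that $t$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $h\neq1$, and take $t$ as in Lemma~\ref{l.homothety}. For $x=0$ and $s=e^{-m\ell(h)}$, Proposition~\ref{p.holder} reads
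\[
e^{-m\alpha_k(\rho(h))}\,t(1)\leq2^\delta e^{-m\delta\ell(h)}\,t(1).
\]
Since $t(1)>0$, letting $m\to\infty$ gives $\alpha_k(\rho(h))\geq\delta\,\ell(h)$.
\end{proof}

\section{Higher rank Teichm\"uller spaces for $\PO(p,q)$}\label{s.closed}

We can now show that the boundary maps of a convergent sequence converge, and check the definitions directly on their limit.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\rho_n\to\rho$, where $\rho_n$ is $\T$-positive Anosov with boundary map $\xi_n$. Write $\xi(x)=\lim\xi_n(x)$ wherever this limit exists. The functions $\alpha_k$ and $\omega_k$ are continuous on $G$. So Proposition~\ref{p.holder} and Theorem~\ref{thmD} apply to all $\rho_n$ and all $k$ with the same $M$ and $\delta$.

\smallskip
\emph{Step 1: eigenvalue gaps.} Passing to the limit in Theorem~\ref{thmD} gives
\begin{equation}\label{e.gap}
\alpha_k(\rho(h))\geq\delta\,\ell(h)\qquad\text{for all $h$ and $k$}.
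\end{equation}
This is condition (3) of Definition~\ref{d.Anosov}. It also shows that $\rho(h)$ has an attracting flag for every $h\neq1$. By continuity of attracting flags, $\xi$ is defined on $\Fix$ and satisfies condition (2). Moreover $\xi(h_+)\pitchfork\xi(h_-)$.

\smallskip
\emph{Step 2: transversality propagates.} Let $a,b,c,d$ be distinct points at which $\xi$ is defined. We claim that
\begin{equation}\label{e.propagate}
\xi(a)\pitchfork\xi(b)\ \text{ and }\ \xi(c)\pitchfork\xi(d)\quad\Longrightarrow\quad\xi(a)\pitchfork\xi(c).
\end{equation}
List the four points in cyclic order as $x_1,\ldots,x_4$. Fix $k$, choose bases of the $\xi_n(x_i)^k$ converging to bases of the $\xi(x_i)^k$, and put $[ij]=\pair{\xi_n(x_i)}{\xi_n(x_j)}_k$. The quotients
\[
\frac{[13][24]}{[12][34]}\qquad\text{and}\qquad\frac{[13][24]}{[23][14]}
\]
are the cross ratios of $(x_1,x_2,x_3,x_4)$ and $(x_2,x_3,x_4,x_1)$ for $\rho_n$. They exceed $1$ by Theorem~\ref{thmA}, and they are bounded in $n$ by Lemma~\ref{l.upper}. So if one of the products $[12][34]$, $[13][24]$, $[23][14]$ has a non-zero limit, all three do. This proves \eqref{e.propagate}.

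Taking $(a,b,c,d)=(g_+,g_-,h_+,h_-)$ and using Step 1, we see that $\xi$ sends distinct points of $\Fix$ to transverse flags.

\smallskip
\emph{Step 3: equicontinuity.} Fix $h\neq1$ and an affine coordinate with $h_+=0$ and $h_-=\infty$. By Step 1 and Lemma~\ref{l.clopen}(1), there are charts $(A_n,u_n)$ for $\xi_n$ with $(A_n)$ relatively compact. For $x\in\Fix\cap\R$, Step 2 shows that the pairs
\[
(u_n(x)\sX,\sZ)=A_n(\xi_n(x),\xi_n(h_-))
\]
stay in a compact set of transverse pairs. So the sequence $u_n(x)$ is bounded.

Fix an operator norm. As the cone $\overline C_k$ contains no line, there is a linear form $\psi_k$ with $\psi_k(w)\geq\|N_k(w)\|$ on $C_k$. Write $v\in\Up$ as the product of the $E_{j_i}(w_i)$ and expand the exponentials. This gives
\[
\|v-\Id\|\leq\exp\Bigl(\sum_i\|N_{j_i}(w_i)\|\Bigr)-1\leq\exp\Bigl(\sum_k\psi_k\pi_k(v)\Bigr)-1 .
\]
Hence the sum of root coordinates $\tau_n=\sum_k\psi_k\circ\pi_k\circ u_n$ satisfies
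\begin{equation}\label{e.norm}
\|u_n(x)^{-1}u_n(y)-\Id\|\leq e^{\tau_n(y)-\tau_n(x)}-1\qquad(x<y).
\end{equation}

The functions $\tau_n$ are increasing, and they are bounded in $n$ at each point of the dense set $\Fix\cap\R$. So they are uniformly bounded on every compact interval. By Proposition~\ref{p.holder} they are equicontinuous there. Now \eqref{e.norm}, with $x\in\Fix$ to the left of the interval, shows that the $u_n$ are uniformly bounded on it. A second use of \eqref{e.norm} shows that they are equicontinuous on it.

Since $\xi_n=A_n^{-1}u_n\sX$, two things follow. The maps $\xi_n$ are equicontinuous on compact subsets of $\dg\setminus\{h_-\}$. And for each $x\neq h_-$, the pairs $(\xi_n(x),\xi_n(h_-))$ stay in a compact set of transverse pairs.

\smallskip
\emph{Step 4: the limit map.} Since $h$ was arbitrary, the $\xi_n$ are equicontinuous on all of $\dg$. They converge on the dense set $\Fix$, so they converge uniformly. Thus $\xi$ is defined everywhere, continuous and $\rho$-equivariant.

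By Step 3, $\xi(x)\pitchfork\xi(y)$ whenever $x\neq y$ and $y\in\Fix$. Given any $a\neq c$, choose two further points $b,d\in\Fix$; then \eqref{e.propagate} gives $\xi(a)\pitchfork\xi(c)$. This is condition (1) of Definition~\ref{d.Anosov}, so $\rho$ is $\T$-Anosov with boundary map $\xi$.

Finally, the image under $\xi$ of a positively oriented tuple is a pairwise transverse limit of positive tuples. It is positive by Lemma~\ref{l.clopen}(2).
\end{proof}

For the corollary we use the stability of Anosov representations: they form an open set, on which the boundary map depends continuously on the representation \cite[Theorem 5.13]{GW12}.

\begin{proof}[Proof of Corollary~\ref{c.components}]
By Theorem~\ref{thmC} only openness remains. Fix an affine coordinate. Every representation close enough to a $\T$-positive Anosov one is $\T$-Anosov, and by Lemma~\ref{l.clopen}(2) its boundary map $\xi$ sends $(0,1,\infty)$ to a positive triple. By Lemma~\ref{l.chart}, $\xi$ then sends $(0,1,\ldots,m-2,\infty)$ to a positive tuple for every $m\geq3$. The space of positively oriented $m$-tuples is connected, so all of them have positive image by Lemma~\ref{l.clopen}(2).

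The set of $\T$-positive Anosov representations is therefore open and closed. Being invariant under conjugation, it defines an open and closed subset of the character variety.
\end{proof}

\begin{remark}
Kassel and Potrie \cite{KP} proved that a linear eigenvalue gap such as \eqref{e.gap} implies the Anosov property. A reader willing to quote their theorem can stop after Step 1, since stability and Lemma~\ref{l.clopen}(2) then show that the limit is positive. Steps 2--4 make the proof of Theorem~\ref{thmC} independent of both their theorem and stability.
\end{remark}

\end{document}
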